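\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\osc}{osc}

\title[Slow dispersal via the comparison principle]
{On the selection of slow dispersal among many species, via the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ competing species that differ only in their diffusion rates. Dockery et al.\ conjectured that the equilibria, ordered by diffusion rate, form a Morse decomposition of the dynamics. Cantrell and Lam proved that the sets of rates for which this holds form an open family in the Hausdorff metric. We give a short proof of their theorem. The main tool is a linear differential inequality for the logarithm of the ratio of two densities, which does not degenerate as the two diffusion rates approach each other. The proof uses only classical linear elliptic and parabolic theory. Floquet bundles, Conley's Lyapunov function and chain transitivity are not needed.
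\end{abstract}

\maketitle

\section{Introduction}

In a habitat that varies in space but not in time, random movement tends to carry individuals away from the best sites. Hastings \cite{Hastings} made this precise by showing that a rare mutant can invade if it diffuses more slowly than the resident. Dockery et al.\ \cite{Dockery} proved the corresponding global statement for two Lotka--Volterra competitors, and conjectured that it persists for any number of species.

The two-species result rests on the theory of monotone dynamical systems, which does not apply to three or more competitors. Cantrell and Lam \cite{CL} obtained a result with no restriction on the number of species: the conjectured dynamics survive when each diffusion rate is replaced by an arbitrary finite cluster of nearby rates. Subsequently, Lam and Lou \cite{LL} showed that the slowest species wins when all the rates are large. We also mention \cite{HZ} for many competitors subject to advection, and \cite{LLW} for recent work on the principal Floquet bundle, which is the main tool of \cite{CL,LL}. Our purpose is to give an elementary proof of the main theorem of \cite{CL}.

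\subsection{The conjectures of Dockery et al.\ and the openness theorem}

Given a finite set $D=\{d_1<\dots<d_N\}$ of positive numbers, consider
\begin{equation}\label{eq:P}
\begin{cases}
\partial_t u_i=d_i\Delta u_i+u_i\big[m(x)-\sum_{j=1}^N u_j\big] &\text{in }\Omega\times(0,\infty),\ 1\le i\le N,\\
\partial_\nu u_i=0 &\text{on }\partial\Omega\times(0,\infty),\ 1\le i\le N.
\end{cases}
\end{equation}
The smooth bounded domain $\Omega\subset\mathbb R^n$, the exponent $\beta\in(0,1)$ and the function $m$ are fixed, with
\[
m\in C^\beta(\Ob)\ \text{ non-constant},\qquad \int_\Omega m\,dx\ge0 .
\]
For every $d>0$, the problem
\begin{equation}\label{eq:theta}
d\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega
\end{equation}
then has exactly one positive solution $\theta_d$ (see \cite[Ch.~3]{CC}). Thus \eqref{eq:P} has the equilibria
\[
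E_i=(0,\dots,0,\theta_{d_i},0,\dots,0)\quad(1\le i\le N),\qquad E_{N+1}=(0,\dots,0).
\]
The two conjectures of \cite{Dockery} read as follows.

\begin{conjecture}\label{conj:1}
$E_1$ is globally asymptotically stable in the class of positive solutions.
\end{conjecture}

\begin{conjecture}\label{conj:2}
The sets $\{E_1\},\dots,\{E_{N+1}\}$, in this order, form a Morse decomposition for \eqref{eq:P}.
\end{conjecture}

Conjecture \ref{conj:2} is spelled out in Subsection \ref{sub:def}. Let $\mathcal D$ be the family of all non-empty finite sets $D\subset(0,\infty)$, of any cardinality, for which it is true.

\begin{theorem}[Cantrell and Lam \cite{CL}]\label{thm:CL}
Among the non-empty finite subsets of $(0,\infty)$, equipped with the Hausdorff metric, $\mathcal D$ is an open family.
\end{theorem}

We prove this in the following form, which assumes nothing about backward orbits of the unperturbed problem.

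\begin{theorem}\label{thm:main}
Let $\hat D=\{\hat d_1<\dots<\hat d_{N_0}\}\subset(0,\infty)$. Suppose that every non-negative solution of \eqref{eq:P} with rates $\hat D$ converges, as $t\to\infty$, to one of the corresponding equilibria $E_1,\dots,E_{N_0+1}$. Then there is $\ep\in(0,\hat d_1/2)$ such that every non-empty finite set $D$ with
\begin{equation}\label{eq:near}
D\subset\bigcup_{k=1}^{N_0}(\hat d_k-\ep,\hat d_k+\ep)
\end{equation}
belongs to $\mathcal D$. For such $D$, each non-zero non-negative solution converges to $E_p$, where $p$ is the least index with $u_p\not\equiv0$.
\end{theorem}

Every $\hat D\in\mathcal D$ satisfies the hypothesis, and \eqref{eq:near} holds when the Hausdorff distance from $D$ to $\hat D$ is less than $\ep$. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:CL}. It also gives the application made in \cite{CL}.

\begin{corollary}
For $0<\hat d_1<\hat d_2$ there is $\ep>0$, independent of $N$, such that $E_1$ attracts all positive solutions of \eqref{eq:P} whenever each $d_i$ is at distance less than $\ep$ from $\{\hat d_1,\hat d_2\}$.
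\end{corollary}

\begin{proof}
With two species, every non-negative solution converges to $E_1$, $E_2$ or $E_3$ \cite[Lemmas 3.9 and 4.1]{Dockery}. So Theorem \ref{thm:main} applies to $\hat D=\{\hat d_1,\hat d_2\}$.
\end{proof}

\subsection{Definitions and standard facts}\label{sub:def}

From now on, a \emph{solution} of \eqref{eq:P} has non-negative continuous initial data; it is global, and classical for $t>0$. An \emph{entire solution} is a non-negative solution defined for all $t\in\mathbb R$. Species $i$ is \emph{present} if $u_i\not\equiv0$. By the strong maximum principle, $u_i$ is then positive on $\Ob\times(0,\infty)$, and on $\Ob\times\mathbb R$ if $u$ is entire.

Orbits are precompact in $[C(\Ob)]^N$ (see Lemma \ref{lem:est}), so the statement $D\in\mathcal D$ means the following.
\begin{itemize}
\item[(M1)] Every solution converges uniformly to one of $E_1,\dots,E_{N+1}$ as $t\to\infty$.
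\item[(M2)] Every entire solution other than these equilibria converges to some $E_i$ as $t\to\infty$ and to some $E_j$ as $t\to-\infty$, with $i<j$.
\end{itemize}

Apart from maximum principles, we use three classical facts (see, e.g., \cite{GT,LSU,Lieberman}). Here and below, $J$ is a compact interval in $(0,\infty)$.
\begin{itemize}
\item[(F1)] The Neumann heat kernel is continuous and positive on $\Ob\times\Ob\times(0,\infty)$. Hence there is $C=C(\Omega,J)$ such that, for continuous $f\ge0$,
\[
C^{-1}\int_\Omega f\,dx\le e^{\tau d\Delta}f\le C\int_\Omega f\,dx\qquad\text{for } d\in J,\ 1\le\tau\le5 .
\]
\item[(F2)] ($L^p$ and Schauder estimates.) Let $d\in J$ and $2\le t-s\le4$, and let $v$ solve $\partial_tv=d\Delta v+hv$ on $\Ob\times[s,t]$ with the Neumann condition. Then
\[
\|v\|_{C^{\beta,\beta/2}(\Ob\times[s+1,t])}\le C\sup_{\Ob\times[s,t]}|v|,
\]
where $C$ depends only on $\Omega,\beta,J$ and a bound for $|h|$. The same holds for the $C^{2+\beta,1+\beta/2}$ norm, with $C$ depending also on a bound for $h$ in $C^{\beta,\beta/2}(\Ob\times[s,t])$.
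\item[(F3)] For $b>0$ and $\hat h\in C^\beta(\Ob)$, the space $L^2(\Omega)$ has an orthogonal basis of Neumann eigenfunctions $\phi_k\in C^{2+\beta}(\Ob)$ of $b\Delta+\hat h$, with eigenvalues $\lambda_1>\lambda_2\ge\cdots$ and $\phi_1>0$ on $\Ob$. If $A\in C^{1+\beta}(\Ob)$ is positive and $f\in C^\beta(\Ob)$ has integral zero, then $\nabla\cdot(A\nabla\chi)=f$ has a solution $\chi\in C^{2+\beta}(\Ob)$ with $\partial_\nu\chi=0$.
\end{itemize}

\subsection{Outline of the proof}

The proof in \cite{CL} has three stages. Conley's Lyapunov function for the unperturbed problem is used to steer the total density of a positive solution into a neighborhood of $\theta_{\hat d_1}$. There the species are compared through the principal Floquet bundle, which must be shown to depend smoothly on the coefficients. Finally, chain transitivity yields the Morse decomposition.

We work instead with a single quantity. For two species $i<j$, the function
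\[
W=\frac{1}{d_j-d_i}\log\frac{u_i}{u_j}
\]
is a supersolution of a linear equation in which the small number $d_j-d_i$ does not appear (Section \ref{sec:3}). An explicit subsolution shows that $\min_x W$ grows linearly while the total density stays near that of \emph{any} equilibrium, stable or not. So we never have to decide which equilibrium is visited, nor to keep the solution near it. Compactness (Section \ref{sec:2}) then gives linear growth along every solution of the perturbed problem (Section \ref{sec:4}). Read forward in time, this leaves only the slowest species present, and read backward it leaves only the fastest. Both (M1) and (M2) follow (Section \ref{sec:5}).

Several ingredients are borrowed. Adding the densities within a cluster, summing linear estimates to get bounds independent of $N$, and aiming at exponential decay of $u_j/u_i$ all come from \cite{CL}. The Harnack inequality in Lemma \ref{lem:est}, as well as Lemma \ref{lem:shape}, belongs to the known theory of positive solutions of linear equations (cf.\ \cite{Huska}); we include direct proofs. The function $\chi$ of Section \ref{sec:3} is a corrector, used as in homogenization \cite{Evans}. Gaining a fixed amount in bounded time and then iterating is the idea behind average Lyapunov functions \cite{Hutson} and their use for robust permanence \cite{GH,HS}. The weighted functional in Section \ref{sec:5} is that of Ni, Shi and Wang \cite{NSW}.

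\section{Estimates independent of the number of species}\label{sec:2}

Write $Q_t=\Ob\times[t-1,t+1]$, and let $\|\cdot\|_{Q_t}$ be the norm of $C^{2+\beta,1+\beta/2}(Q_t)$.

\begin{lemma}\label{lem:est}
There is $C_0=C_0(\Omega,\beta,m,J)$ such that, for every finite $D\subset J$, every solution of \eqref{eq:P} and every $t\ge6$,
\begin{equation}\label{eq:est}
\sum_{i=1}^N\|u_i\|_{Q_t}\le C_0\qquad\text{and}\qquad \|u_i\|_{Q_t}\le C_0\min_{Q_t}u_i\quad(1\le i\le N).
\end{equation}
For entire solutions, \eqref{eq:est} holds for all $t\in\mathbb R$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $\Omega,\beta,m,J$. Put $h=m-\sum_ju_j$ and $M=\max m>0$. By the Cauchy--Schwarz inequality, the total mass $y(t)=\sum_i\int_\Omega u_i\,dx$ satisfies $y'\le My-y^2/|\Omega|$. Comparison with the supersolution $|\Omega|(M+1/t)$ gives $y\le C$ for $t\ge1$. Since $h\le M$, (F1) gives
\[
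u_i(\cdot,t)\le e^Me^{d_i\Delta}u_i(\cdot,t-1)\le C\int_\Omega u_i(x,t-1)\,dx .
\]
Summing over $i$, we get $|h|\le C$ for $t\ge2$.

Fix $t\ge6$ and let $y_i=\int_\Omega u_i(x,t-4)\,dx$, so that $\sum_iy_i\le C$. By comparison, $u_i(\cdot,t-4+\tau)$ lies between the two functions $e^{\pm C\tau}e^{\tau d_i\Delta}u_i(\cdot,t-4)$. Hence (F1) yields
\begin{equation}\label{eq:two}
C^{-1}y_i\le u_i\le Cy_i\qquad\text{on }\Ob\times[t-3,t+1].
\end{equation}
By (F2), the norm of $u_i$ in $C^{\beta,\beta/2}(\Ob\times[t-2,t+1])$ is at most $Cy_i$. Summing over $i$ bounds $h$ in the same space. The second part of (F2) now gives $\|u_i\|_{Q_t}\le Cy_i$, which together with \eqref{eq:two} proves \eqref{eq:est}. The last assertion follows by translation in time.
\end{proof}

\begin{remark}\label{rmk:cpt}
Let $I$ be an interval containing $0$, and let $v$ be a positive function with
\begin{equation}\label{eq:H}
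\|v\|_{Q_t}\le C_0\min_{Q_t}v
\end{equation}
for $t\in I$. If $\int_\Omega v(x,0)\,dx=1$, then applying \eqref{eq:H} on overlapping cylinders gives $C_0^{-2-|t|}\le|\Omega|\,v\le C_0^{2+|t|}$ on $Q_t$ for $t\in I$. Consider a sequence of such functions, with $I=[0,\infty)$ or with intervals $I$ exhausting $\mathbb R$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{2,1}(Q_t)$ for every $t\ge0$, respectively every $t\in\mathbb R$. The limit is positive and again satisfies \eqref{eq:H}.
\end{remark}

\begin{lemma}\label{lem:shape}
Let $b>0$, and let $v$ be a positive solution of $\partial_tv=b\Delta v+h(x,t)v$ with the Neumann condition, satisfying \eqref{eq:H} for $t\ge0$. Suppose that $h(\cdot,t)\to\hat h\in C^\beta(\Ob)$ uniformly as $t\to\infty$. Then
\[
\frac{v(\cdot,t)}{\int_\Omega v(x,t)\,dx}\to\phi\quad\text{in }C^2(\Ob)\quad\text{as }t\to\infty,
\]
where $\phi$ is the positive Neumann eigenfunction of $b\Delta+\hat h$ with $\int_\Omega\phi\,dx=1$.
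\end{lemma}

\begin{proof}
Let $t_\ell\to\infty$. By Remark \ref{rmk:cpt}, a subsequence of $v(\cdot,t_\ell+\cdot)/\int_\Omega v(x,t_\ell)\,dx$ converges in $C^{2,1}_{loc}(\Ob\times\mathbb R)$ to a positive Neumann solution $V$ of $\partial_tV=b\Delta V+\hat hV$. In the notation of (F3), $\int_\Omega V(x,t)\phi_k\,dx=c_ke^{\lambda_kt}$ for some constants $c_k$. Since $V>0$,
\[
|c_k|e^{\lambda_kt}\le\big(\max_{\Ob}|\phi_k/\phi_1|\big)\,c_1e^{\lambda_1t}\qquad\text{for all }t\in\mathbb R .
\]
Letting $t\to-\infty$ gives $c_k=0$ for $k\ge2$. As $V(\cdot,0)$ has integral one, it equals $\phi$. The sequence $t_\ell$ was arbitrary, so the lemma follows.
\end{proof}

\section{A comparison inequality for the ratio of two species}\label{sec:3}

\begin{definition}
If species $i<j$ are present in a solution of \eqref{eq:P}, set
\[
w_{ij}(t)=\frac1{d_j-d_i}\,\min_{x\in\Ob}\,\log\frac{u_i(x,t)}{u_j(x,t)} .
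\]
For $a>0$ and $\psi,\chi\in C^2(\Ob)$ with $\psi>0$ on $\Ob$, set $\osc\chi=\max\chi-\min\chi$ and
\[
R(a,\psi,\chi)=\min_{\Ob}\frac{a\nabla\cdot(\psi^2\nabla\chi)-\psi\Delta\psi}{\psi^2}.
\]
\end{definition}

Note that $R$ is continuous in $a$ and in $\psi\in C^2(\Ob)$, and is unchanged when $\psi$ is multiplied by a positive constant.

\begin{lemma}\label{lem:ratio}
Let species $i<j$ be present, and let $\chi\in C^2(\Ob)$ satisfy $\partial_\nu\chi=0$. Then
\begin{equation}\label{eq:ratio}
w_{ij}(t)-w_{ij}(s)\ge\int_s^tR\big(d_i,u_j(\cdot,\sigma),\chi\big)\,d\sigma-\osc\chi\qquad\text{for }t\ge s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $a=d_i$, $\delta=d_j-d_i>0$, $v=u_j$ and $u_i=ve^{\delta W}$. The two species have the same per capita growth rate, so
\[
\delta\,\partial_tW=a\frac{\Delta u_i}{u_i}-(a+\delta)\frac{\Delta v}{v},
\qquad\text{while}\qquad
\frac{\Delta u_i}{u_i}=\frac{\Delta v}{v}+\delta\,\frac{\nabla\cdot(v^2\nabla W)}{v^2}+\delta^2|\nabla W|^2 .
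\]
Substituting, dividing by $\delta$ and discarding the term $a\delta|\nabla W|^2\ge0$, we obtain
\begin{equation}\label{eq:W}
\partial_tW\ge\frac{a\nabla\cdot(v^2\nabla W)-v\Delta v}{v^2}.
\end{equation}
By the definition of $R$, the function
\[
Z(x,t)=w_{ij}(s)+\chi(x)-\max\chi+\int_s^tR\big(a,v(\cdot,\sigma),\chi\big)\,d\sigma
\]
satisfies the reverse of \eqref{eq:W}. Moreover $\partial_\nu Z=\partial_\nu W=0$ and $Z(\cdot,s)\le W(\cdot,s)$. The comparison principle gives $Z\le W$ for $t\ge s$, and \eqref{eq:ratio} follows on taking minima in $x$.
\end{proof}

The next lemma provides a $\chi$ that makes $R$ positive.

\begin{lemma}\label{lem:chi}
Let $a>0$, and let $\phi\in C^{2+\beta}(\Ob)$ be positive and non-constant, with $\partial_\nu\phi=0$. Then $R(a,\phi,\chi)>0$ for some $\chi\in C^2(\Ob)$ with $\partial_\nu\chi=0$.
\end{lemma}

\begin{proof}
Let $c=\int_\Omega|\nabla\phi|^2dx\big/\int_\Omega\phi^2dx>0$. The function $\phi\Delta\phi+c\phi^2$ has integral zero. By (F3), there is $\chi$ with $a\nabla\cdot(\phi^2\nabla\chi)=\phi\Delta\phi+c\phi^2$ and $\partial_\nu\chi=0$. Then $R(a,\phi,\chi)=c$.
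\end{proof}

\section{Uniform growth of the ratio for the perturbed problem}\label{sec:4}

\begin{proposition}\label{prop:growth}
Let $\hat D$ satisfy {\rm(M1)}. There are $\ep\in(0,\hat d_1/2)$ and $T,K>0$ with the following property. If $D$ satisfies \eqref{eq:near}, and species $i<j$ are present in a solution $u$ of \eqref{eq:P}, then
\begin{equation}\label{eq:growth}
w_{ij}(t)-w_{ij}(s)\ge\frac{t-s}{T}-K\qquad\text{for }t\ge s\ge6 .
\end{equation}
If $u$ is entire, the inequality holds for all real $t\ge s$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:est} with $J=[\hat d_1/2,\,2\hat d_{N_0}]$.

\begin{claim}\label{claim:gain}
There are $\ep\in(0,\hat d_1/2)$ and $T\ge1$ such that, for all $D,u,i,j$ as above and all $s\ge6$, we have $w_{ij}(s+\tau)\ge w_{ij}(s)+1$ for some $\tau\in[1,T]$.
\end{claim}

Suppose not. Then for each large integer $\ell$, the choice $\ep=1/\ell$, $T=\ell$ fails for some set of rates $\{d_i^\ell\}$, solution $u^\ell$, pair $i_\ell<j_\ell$ and time $s_\ell\ge6$. Translate $s_\ell$ to $0$, so that $u^\ell$ satisfies \eqref{eq:est} for $t\ge0$. Let $a_\ell<b_\ell$ be the rates of species $i_\ell$ and $j_\ell$, and let $v^\ell=u^\ell_{j_\ell}\big/\int_\Omega u^\ell_{j_\ell}(x,0)\,dx$. By Lemma \ref{lem:ratio}, the failure of the claim implies
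\begin{equation}\label{eq:fail}
\int_0^\tau R\big(a_\ell,v^\ell(\cdot,t),\chi\big)\,dt\le1+\osc\chi\qquad\text{for }1\le\tau\le\ell,
\end{equation}
for every $\chi\in C^2(\Ob)$ with $\partial_\nu\chi=0$.

Partition the species into sets $I^\ell_1,\dots,I^\ell_{N_0}$, possibly empty, so that $|d_i^\ell-\hat d_k|<1/\ell$ for $i\in I_k^\ell$. Put $U^\ell_k=\sum_{i\in I^\ell_k}u^\ell_i$ and $h^\ell=m-\sum_kU^\ell_k$. By \eqref{eq:est}, $\|U_k^\ell\|_{Q_t}\le C_0$ for $t\ge0$, and
\[
\big|\partial_tU_k^\ell-\hat d_k\Delta U_k^\ell-h^\ell U_k^\ell\big|
=\Big|\sum_{i\in I^\ell_k}(d_i^\ell-\hat d_k)\Delta u_i^\ell\Big|\le\frac{nC_0}{\ell}.
\]
Hence, along a subsequence, $U^\ell$ converges in each $C^{2,1}(Q_t)$, $t\ge0$, to a solution $U$ of \eqref{eq:P} with rates $\hat D$. We may also assume that $a_\ell\to a\in J$ and $b_\ell\to b\in J$ (possibly $a=b$), and that $v^\ell\to v$ as in Remark \ref{rmk:cpt}. The limit $v$ is positive, satisfies \eqref{eq:H} for $t\ge0$, and solves
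\[
\partial_tv=b\Delta v+hv,\qquad\partial_\nu v=0,\qquad\text{where }h=m-\sum_kU_k .
\]
Letting $\ell\to\infty$ in \eqref{eq:fail}, with $\tau$ and $\chi$ fixed, we get
\begin{equation}\label{eq:fail2}
\int_0^\tau R\big(a,v(\cdot,t),\chi\big)\,dt\le1+\osc\chi\qquad\text{for all }\tau\ge1 .
\end{equation}

Since $\hat D$ satisfies (M1), $h(\cdot,t)$ converges uniformly to a function $\hat h$, which is either $m$ or $m-\theta_{\hat d_k}$ for some $k$. In both cases $\hat h$ is non-constant. Indeed, if $m-\theta_d$ were constant, integration of \eqref{eq:theta} would show the constant to be zero. Then $\theta_d$ would be harmonic with zero Neumann data, and $m=\theta_d$ would be constant.

It follows that the eigenfunction $\phi$ of Lemma \ref{lem:shape} is non-constant. Choose $\chi$ for $a$ and $\phi$ by Lemma \ref{lem:chi}. By Lemma \ref{lem:shape}, the integrand in \eqref{eq:fail2} tends to $R(a,\phi,\chi)>0$ as $t\to\infty$. This contradicts \eqref{eq:fail2} and proves Claim \ref{claim:gain}.

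Now let $t\ge s\ge6$. Repeated use of the claim gives times $s=t_0<t_1<\cdots$ with $1\le t_{r+1}-t_r\le T$ and $w_{ij}(t_r)\ge w_{ij}(s)+r$. Choose $r$ with $t_r\le t<t_{r+1}$, so that $r+1\ge(t-s)/T$. By \eqref{eq:est} we have $|\Delta u_j|\le nC_0u_j$, so Lemma \ref{lem:ratio} with $\chi=0$ gives $w_{ij}(t)\ge w_{ij}(t_r)-nC_0T$. This proves \eqref{eq:growth} with $K=1+nC_0T$. The last assertion follows by translation in time.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:5}

Once all species but one are known to decay, the remaining one is handled by the following inequality.

\begin{lemma}\label{lem:F}
Let species $i$ be present in a solution of \eqref{eq:P}. Put $\theta=\theta_{d_i}$, $z=u_i/\theta$ and
\[
F_i(t)=\int_\Omega\theta^2(z-1-\log z)\,dx\ge0 .
\]
Then, for $t\ge s>0$ (for all real $t\ge s$ if the solution is entire),
\begin{equation}\label{eq:F}
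F_i(t)+\int_s^t\!\!\int_\Omega\theta(u_i-\theta)^2\,dx\,d\sigma\le F_i(s)+\int_s^t\!\!\int_\Omega\theta^2\sum_{j\ne i}u_j\,dx\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sum_{j\ne i}u_j$. By \eqref{eq:P} and \eqref{eq:theta},
\[
\theta^2\partial_tz=d_i\nabla\cdot(\theta^2\nabla z)+\theta^2z(\theta-u_i-g),\qquad\partial_\nu z=0 .
\]
Multiplying by $1-1/z$ and integrating over $\Omega$, we find
\[
F_i'=-d_i\int_\Omega\theta^2\frac{|\nabla z|^2}{z^2}\,dx-\int_\Omega\theta(u_i-\theta)^2\,dx+\int_\Omega\theta(\theta-u_i)g\,dx .
\]
Since $u_ig\ge0$, integration in time gives \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ep$ from Proposition \ref{prop:growth}, and let $D$ satisfy \eqref{eq:near}. Let $u$ be a non-zero solution, and let $p$ and $q$ be the least and the greatest index of a species that is present.

We first let $t\to\infty$. If species $j>p$ is present, then by \eqref{eq:est}
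\[
u_j(\cdot,t)\le C_0\,e^{-(d_j-d_p)w_{pj}(t)}\qquad\text{for }t\ge6,
\]
and this decays exponentially by \eqref{eq:growth}. So \eqref{eq:F} with $i=p$ shows that $u_p-\theta_{d_p}$ is square integrable on $\Omega\times(6,\infty)$. It is also uniformly continuous there, by \eqref{eq:est}, and therefore tends to zero uniformly as $t\to\infty$. Thus $u\to E_p$. This proves (M1) and the last assertion of the theorem.

Next, suppose that $u$ is entire, and let $s\to-\infty$. If species $i<q$ is present, then the two inequalities in \eqref{eq:est} give
\[
\max_{\Ob}u_i(\cdot,s)\le C_0\min_{\Ob}u_i(\cdot,s)\le C_0^2\,e^{(d_q-d_i)w_{iq}(s)} .
\]
By \eqref{eq:growth}, $w_{iq}(s)\le w_{iq}(0)+K+s/T$ for $s\le0$. Hence all species other than $q$ decay exponentially as $s\to-\infty$. We distinguish two cases.

(i) $u_q(\cdot,s)\to0$ uniformly as $s\to-\infty$. Then $u$ connects $E_{N+1}$ to $E_p$, and $p<N+1$.

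(ii) Otherwise, by \eqref{eq:est}, $u_q(\cdot,s_\ell)$ lies between two fixed positive constants along some sequence $s_\ell\to-\infty$. Then $F_q(s_\ell)$ is bounded, and \eqref{eq:F} with $i=q$, $s=s_\ell$ shows that $u_q-\theta_{d_q}$ is square integrable on $\Omega\times(-\infty,0)$. As before, $u(\cdot,s)\to E_q$ as $s\to-\infty$, so $u$ connects $E_q$ to $E_p$. If $p=q$, no other species is present, and \eqref{eq:F} gives $0\le F_q(t)\le\lim_{s\to-\infty}F_q(s)=0$ for all $t$; that is, $u\equiv E_q$. So $p<q$ unless $u$ is one of the equilibria.

This proves (M2), and hence $D\in\mathcal D$.
\end{proof}

\section{Conclusion}

We have derived the openness theorem of Cantrell and Lam from the differential inequality \eqref{eq:W} and compactness. The unperturbed community enters only through the convergence of its solutions as $t\to\infty$. In particular, the choice $D=\hat D$ in Theorem \ref{thm:main} shows that (M1) implies (M2), and also implies that the slowest species present excludes the others. Whether (M1) holds for every finite set of diffusion rates is not settled here.

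\end{document}
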